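\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{\bf THEOREM}
\newtheorem{lemma}{\bf LEMMA}
\newtheorem{corollary}{\bf COROLLARY}
\newtheorem{definition}{\bf Definition}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rn}{\mathcal{R}_n(d,\mu^n)}

\begin{document}
\title{On Universal D-Semifaithful Coding for Envelope Families: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns variable-length, fixed-distortion ($D$-semifaithful) coding of memoryless sources on a countably infinite alphabet, when the marginal is only known to lie below an envelope $f$. Silva and Piantanida showed that the worst-case redundancy is infinite if $f$ is not summable, that weak minimax universality is achievable if it is, and that strong minimax universality is achievable if every source in the family has finite entropy. A short and self-contained proof of all three statements is given. Impossibility follows because the tails of the Kraft sum vanish. For achievability, each type class is quantized optimally and the type is described by independent geometric laws. The redundancy is then controlled by one explicit series, which tends to zero by dominated convergence. The alphabet is never truncated, and no result on the information radius or on lossless universal coding is used.
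\end{abstract}

\begin{IEEEkeywords}
Lossy compression, $D$-semifaithful code, universal source coding, infinite alphabets, envelope families, types.
\end{IEEEkeywords}

\section{Introduction}
Since the work of Davisson~\cite{davisson}, a universal code has been judged by its redundancy, the rate it spends beyond that of a code designed for the true source. For lossless coding of memoryless sources on a finite alphabet, the redundancy can be made to vanish uniformly. On a countably infinite alphabet even pointwise convergence is impossible~\cite{kieffer,gyorfi}, so the family has to be restricted. Boucheron, Garivier and Gassiat~\cite{bgg} considered the family $\Lambda_f$ of marginals lying below an envelope $f$, and found that it can be coded with uniformly vanishing redundancy exactly when $f$ is summable.

Silva and Piantanida~\cite{sp} carried this theory over to $D$-semifaithful codes~\cite{os}, which reproduce every block within a prescribed distortion. Their main theorem~\cite[Th.~3]{sp} is restated below as Theorem~\ref{th:main}.

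\subsection{Contributions}
We give an elementary proof of that theorem, with no added hypothesis.

The achievability proof in~\cite{sp} cuts the alphabet at a growing threshold and splits the source into two streams. It requires a truncated distortion function, a comparison between the truncated and original coding problems, a finite-alphabet universal code, an information-radius bound quoted from~\cite{bbg}, and a maximum-entropy lemma for $\Lambda_f$. We use instead the fact that \emph{type classes are finite even when the alphabet is not}. Each class can be quantized optimally as it stands, and what remains is the cost of naming the class. Under a product of geometric laws this cost is affine in the symbol counts, so its expectation can be written down exactly.

The impossibility proof in~\cite{sp} introduces a projected information radius, extracts infinitely many sources that meet disjoint sets of quantization cells, and applies the redundancy--capacity inequality. We apply Jensen's inequality to one source supported far out in the alphabet.

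Only textbook tools are needed: Kraft's inequality and its converse, the basic entropy inequalities~\cite{ct}, and dominated convergence. We also verify the convention of~\cite{sp} that each prototype lies in its own cell, which is not checked for the codes constructed there.

\subsection{Related Work on Coding with Types}
Sending the type before a lossy description is a standard device on finite alphabets; see Yu and Speed~\cite{ys}. Using an optimal code on each type class is the idea of~\cite[Lemma~4]{sp}, and Mahmood and Wagner~\cite{mw1,mw2} use it as well. Part i) of Theorem~\ref{th:general} is that idea, applied without truncation. In lossless coding, Yang and Barron~\cite{yb} and Acharya \emph{et al.}~\cite{ajos} treat the symbol counts independently by Poisson sampling, and both apply this to envelope families. Our description of the type follows the same principle, with the geometric law, the classical maximum-entropy law for a given mean. The converse adapts the lossless argument of pushing the source toward infinity~\cite{bgg}. Lemma~\ref{lem:proper} lowers distortion by sending a few letters exactly, as in the post-correction step of~\cite{mw1,mw2}. We know of no earlier proof of Theorem~\ref{th:main} other than that of Silva and Piantanida.

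Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:general} gives a coding bound valid for all memoryless sources. The results for envelope families are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:final} has closing remarks, and the Appendix treats the convention on prototypes.

\section{Main Definitions and Preliminaries}
\label{sec:pre}
The setting is that of~\cite{sp}. Let $\X=\{1,2,\ldots\}$, and let $\rho:\X\times\X\to[0,\infty)$ satisfy $\rho(x,x)=0$. Put $\rho_n(x^n,y^n)\equiv\frac1n\sum_{i=1}^n\rho(x_i,y_i)$, and fix $d>0$. We write $\mathcal P(\X)$ for the probabilities on $\X$, and $\mathcal H(\X)$ for those of finite entropy. Throughout, $X^n\sim\mu^n$ is i.i.d.\ with marginal $\mu$, and logarithms are to base $2$.

\begin{definition}
A \emph{$d$-quantizer} is a map $\phi:\X^n\to\X^n$ with $\rho_n(x^n,\phi(x^n))\le d$ for all $x^n$. Its values are its \emph{prototypes}, and their preimages are its \emph{cells}. It is \emph{proper} if $\phi(y^n)=y^n$ for every prototype $y^n$. A \emph{$D$-semifaithful code} $\xi_n$ (a \emph{code}, for short) is a $d$-quantizer together with a prefix-free binary encoding of its prototypes. A code is proper if its quantizer is.
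\end{definition}

Let $L(x^n)$ be the length of the codeword of $\phi(x^n)$. The rate of the code and the benchmark for a known source are
\[
R(\xi_n,\mu^n)\equiv\frac1n\E L(X^n),\qquad
\Rn\equiv\inf_{\phi}\frac1nH(\phi(X^n)),
\]
where the infimum is over proper $d$-quantizers. The \emph{redundancy} is $R(\xi_n,\mu^n)-\Rn$. It is non-negative for proper codes, because expected length is at least entropy. The identity quantizer shows that
\begin{equation}\label{eq:trivial}
\Rn\le H(\mu).
\end{equation}

The \emph{type} of $X^n$ is $T=(T_x)_{x\in\X}$, where $T_x\equiv|\{i:X_i=x\}|$. There are countably many types. The blocks of type $t$ form a finite set, the \emph{class} of $t$. Given $T=t$, the block $X^n$ is uniform on this class, whatever $\mu$ is.

\section{A General Result on Coding Given the Type}
\label{sec:general}
\begin{theorem}\label{th:general}
Fix $n\ge1$.
\begin{itemize}
\item[i)] There is a $d$-quantizer $\phi_n^*$ such that $H(\phi_n^*(X^n)\mid T)\le n\Rn$ for all $\mu\in\mathcal P(\X)$.
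\item[ii)] Let $(a_x)_{x\in\X}$ be positive and summable. Every $d$-quantizer $\phi$ can be completed to a code $\xi_n$ such that, for all $\mu\in\mathcal P(\X)$,
\[
nR(\xi_n,\mu^n)\le H(\phi(X^n)\mid T)+1+\sum_x\left[\log(1+a_x)+n\mu(x)\log\left(1+\frac1{a_x}\right)\right].
\]
\end{itemize}
\end{theorem}

\begin{IEEEproof}
i) On each class, choose $\phi_n^*$ to minimize the output entropy for a uniform input, subject to the distortion constraint. The minimum exists because this entropy depends only on the induced partition of a finite set. For every $d$-quantizer $\phi$ and every $\mu$,
\[
H(\phi_n^*(X^n)\mid T)\le H(\phi(X^n)\mid T)\le H(\phi(X^n)).
\]

ii) Give the type $t$ the weight
\[
Q(t)\equiv\prod_x\frac1{1+a_x}\left(\frac{a_x}{1+a_x}\right)^{t_x}.
\]
This is the probability that independent geometric variables with means $a_x$ take the values $t_x$, so $\sum_tQ(t)\le1$. It is positive because $\sum_xa_x<\infty$ and $t$ has finite support.

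Let $Y=\phi(X^n)$, and let $p_t$ be the law of the output of $\phi$ for an input uniform on the class of $t$. Then $q\equiv\sum_tQ(t)p_t$ is positive on every prototype and has mass at most one. Hence there is a prefix-free encoding with lengths $\lfloor\log(1/q)\rfloor+1$. Since $q(Y)\ge Q(T)p_T(Y)$,
\[
\E L(X^n)\le\E\log\frac1{p_T(Y)}+1+\E\log\frac1{Q(T)}.
\]
The first term is $H(Y\mid T)$. The last is the series in the statement, because $\E T_x=n\mu(x)$.
\end{IEEEproof}

\section{Results for Envelope Families}
\label{sec:main}
\begin{definition}
For $f:\X\to[0,\infty)$, the \emph{envelope family} is $\Lambda_f\equiv\{\mu\in\mathcal P(\X):\mu(x)\le f(x)\text{ for all }x\}$. We write $f(A)\equiv\sum_{x\in A}f(x)$, and assume that $\Lambda_f$ is not empty, that is, $f(\X)\ge1$.
\end{definition}

\begin{definition}\label{def:consistent}
An unbounded distortion $\rho$ is \emph{consistent with the Euclidean norm} if for each $K>0$ there is $\epsilon>0$ such that $|x-y|\ge\epsilon$ implies $\rho(x,y)\ge K$.
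\end{definition}

\subsection{Main Result}
\begin{theorem}[{Silva and Piantanida~\cite[Th.~3]{sp}}]\label{th:main}
Let $\rho$ be unbounded and consistent with the Euclidean norm, and let $d>0$.
\begin{itemize}
\item[i)] If $f\notin\ell_1(\X)$, then for every $n\ge1$ and every code $\xi_n$,
\[
\sup_{\mu\in\Lambda_f}\left[R(\xi_n,\mu^n)-\Rn\right]=\infty.
\]
\item[ii)] If $f\in\ell_1(\X)$, there are proper codes $\{\xi_n,n\ge1\}$ that are weakly minimax universal:
\[
\lim_{n\to\infty}\left[R(\xi_n,\mu^n)-\Rn\right]=0\quad\text{for all }\mu\in\Lambda_f\cap\mathcal H(\X).
\]
\item[iii)] The conditions $\Lambda_f\subset\mathcal H(\X)$ and $\sup_{\mu\in\Lambda_f}H(\mu)<\infty$ are equivalent, and they imply $f\in\ell_1(\X)$. When they hold, the same codes are strongly minimax universal:
\[
\lim_{n\to\infty}\sup_{\mu\in\Lambda_f}\left[R(\xi_n,\mu^n)-\Rn\right]=0.
\]
\end{itemize}
\end{theorem}

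Two remarks on the statement:

{\bf 1:} Part i) holds whether or not the code is proper. Its proof uses only finitely supported sources, so no difference $\infty-\infty$ is involved.

{\bf 2:} Definition~\ref{def:consistent} is needed only for part i).

\subsection{Rate of Convergence}
The proof also gives a finite-length bound. Let $G(s)\equiv(1+s)\log(1+s)-s\log s$, with $G(0)=0$. Let $\bar F(k)\equiv\sum_{x>k}f(x)$ and $u_f(n)\equiv\min\{k\ge1:\bar F(k)<1/n\}$.

\begin{corollary}\label{cor:rate}
If $\Lambda_f\subset\mathcal H(\X)$, there are codes $\xi_n^*$, not necessarily proper, with
\begin{equation}\label{eq:rate}
\sup_{\mu\in\Lambda_f}\left[R(\xi_n^*,\mu^n)-\Rn\right]\le\frac3n+\frac1n\sum_xG(nf(x)).
\end{equation}
The right side is
\begin{itemize}
\item[a)] $O(u_f(n)\log(n)/n)$, if $\sum_{x>k}f(x)\log\frac1{f(x)}\le K\bar F(k)\log\frac1{\bar F(k)}$ for some $K$ and all large $k$;
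\item[b)] $O(n^{1/p-1})$, if $f(x)\le Cx^{-p}$ for some $C>0$ and $p>1$.
\end{itemize}
\end{corollary}

Case a) is the rate of~\cite[Th.~4]{sp}, under the tail condition assumed there.

\section{Proofs of the Results of Section~\ref{sec:main}}
\label{sec:proofs}
\subsection{Theorem~\ref{th:main} --- Part i): $f\notin\ell_1(\X)$}
\label{sec:converse}
\begin{IEEEproof}
Take $\epsilon$ from Definition~\ref{def:consistent} with $K=nd+1$. A block differs from its prototype by less than $\epsilon$ in each coordinate, so every cell has at most $(2\epsilon+1)^n$ elements. By Kraft's inequality, $\sum_{x^n}2^{-L(x^n)}\le(2\epsilon+1)^n$. Therefore
\[
\kappa_k\equiv\sum_{x_1,\ldots,x_n\ge k}2^{-L(x^n)}\longrightarrow0\qquad(k\to\infty).
\]
Since $f$ is not summable, there is a finite set $A\subset\{k,k+1,\ldots\}$ with $f(A)\ge1$. Then $\mu\equiv f\mathbf 1_A/f(A)$ belongs to $\Lambda_f$, and Jensen's inequality gives
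\[
nH(\mu)-\E L(X^n)=\E\log\frac{2^{-L(X^n)}}{\mu^n(X^n)}\le\log\kappa_k.
\]
By (\ref{eq:trivial}), the redundancy at $\mu$ is at least $\frac1n\log(1/\kappa_k)$, which is unbounded in $k$.
\end{IEEEproof}

\subsection{Theorem~\ref{th:main} --- Parts ii) and iii): $f\in\ell_1(\X)$}
The quantizer $\phi_n^*$ may fail to be proper, since a prototype chosen for one class can lie in another. The only role of the next lemma, proved in the Appendix, is to correct this.

\begin{lemma}\label{lem:proper}
Let $f\in\ell_1(\X)$, and let $\{\phi_n,n\ge1\}$ be $d$-quantizers. There are proper $d$-quantizers $\psi_n$ and numbers $\delta_n\to0$ such that, for all $\mu\in\Lambda_f\cap\mathcal H(\X)$,
\[
H(\psi_n(X^n)\mid T)\le H(\phi_n(X^n)\mid T)+n\delta_n(1+H(\mu)).
\]
\end{lemma}

Let $h(s)\equiv s\log(1+1/s)$, with $h(0)=0$. This function is increasing, is bounded by $\log e$, and satisfies $h(cs)\le c\,h(s)$ for $c\ge1$. Since $h(s)=s\log(1/s)+s\log(1+s)$,
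\begin{equation}\label{eq:h}
H(\mu)\le\sum_xh(\mu(x))\le H(\mu)+1.
\end{equation}

\begin{IEEEproof}[Proof of part ii)]
For $g:\X\to[0,\infty)$, put
\[
\varepsilon_n(g)\equiv\frac3n+\sum_x\frac{\log(1+nf(x))+h(ng(x))}{n}.
\]
The term of index $x$ tends to zero with $n$ and is at most $f(x)\log e+h(g(x))$. By dominated convergence,
\begin{equation}\label{eq:dct}
\varepsilon_n(g)\to0\quad\text{whenever}\quad\sum_xh(g(x))<\infty.
\end{equation}

Use Theorem~\ref{th:general}~ii) with $a_x=nf(x)+2^{-x}$. We have $\log(1+a_x)\le\log(1+nf(x))+2^{-x}\log e$, and $a_x\ge n\mu(x)$ for $\mu\in\Lambda_f$. So every $d$-quantizer $\phi$ can be completed to a code with
\begin{equation}\label{eq:key}
R(\xi_n,\mu^n)\le\frac1nH(\phi(X^n)\mid T)+\varepsilon_n(\mu)\quad\text{for all }\mu\in\Lambda_f.
\end{equation}
Take for $\phi$ the proper quantizer that Lemma~\ref{lem:proper} produces from $\phi_n^*$. By Theorem~\ref{th:general}~i), for all $\mu\in\Lambda_f\cap\mathcal H(\X)$,
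\begin{equation}\label{eq:final}
0\le R(\xi_n,\mu^n)-\Rn\le\varepsilon_n(\mu)+\delta_n(1+H(\mu)).
\end{equation}
The right side tends to zero by (\ref{eq:h}) and (\ref{eq:dct}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of part iii)]
Bounded entropy clearly implies $\Lambda_f\subset\mathcal H(\X)$, so assume the latter. If $f$ were not summable, the construction in part i) would give $\mu_1,\mu_2,\ldots\in\Lambda_f$ with disjoint supports. For a probability $w$ of infinite entropy, $\sum_jw_j\mu_j$ would be a member of $\Lambda_f$ of infinite entropy. Hence $F\equiv f(\X)\in[1,\infty)$.

Now $\nu\equiv f/F$ belongs to $\Lambda_f$, so $H(\nu)<\infty$. By (\ref{eq:h}) and the properties of $h$,
\[
\sup_{\mu\in\Lambda_f}H(\mu)\le\sum_xh(f(x))\le F\sum_xh(\nu(x))\le F(H(\nu)+1)<\infty.
\]
This proves the equivalence, and (\ref{eq:dct}) gives $\varepsilon_n(f)\to0$. Since $\varepsilon_n(\mu)\le\varepsilon_n(f)$ on $\Lambda_f$, the right side of (\ref{eq:final}) tends to zero uniformly.
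\end{IEEEproof}

\subsection{Corollary~\ref{cor:rate}}
\begin{IEEEproof}
Note that $G(s)=\log(1+s)+h(s)$. So (\ref{eq:rate}) follows from (\ref{eq:key}) with $\phi=\phi_n^*$, together with $\varepsilon_n(\mu)\le\varepsilon_n(f)$.

a) Let $u=u_f(n)$. Each term with $x\le u$ is at most $\log(1+nf(\X))+\log e$. For $x>u$ we have $nf(x)<1$, so $G(nf(x))\le nf(x)(3+\log(1/f(x)))$. For large $n$, either $\bar F(u)=0$ or the hypothesis applies with $k=u$. As $\bar F(u)<1/n$ and $s\log(1/s)$ increases on $(0,1/e)$, the terms with $x>u$ sum to at most $3+K\log n$.

b) Since $G$ is increasing,
\[
\sum_xG(nf(x))\le\int_0^\infty G(Cnv^{-p})\,dv=(Cn)^{1/p}\int_0^\infty G(v^{-p})\,dv.
\]
The last integral is finite, because its integrand is $O(\log(1/v))$ near zero and $O(v^{-p}\log v)$ near infinity.
\end{IEEEproof}

\section{Discussion and Concluding Remarks}
\label{sec:final}
Silva and Piantanida ask whether their rate $O(u_f(n)\log(n)/n)$ can be improved. For $f(x)=x^{-p}$, the quantity $u_f(n)$ is of order $n^{1/(p-1)}$, so Corollary~\ref{cor:rate}~b) gains a power of $n$. The rate $n^{1/p-1}$ is the one known for lossless coding of this family~\cite{bgg,ajos}. We do not claim a matching lower bound at positive distortion, nor this rate for proper codes. For $1<p\le2$, the same example shows that $u_f(n)\log(n)/n$ need not tend to zero. That limit is used in the last step of the achievability proof in~\cite{sp}; the proof above does not depend on it.

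It is remarked in~\cite{sp}, without proof, that the theorem extends to a bounded $\rho$ that equals its maximum $\rho_{\max}$ whenever $|x-y|\ge\epsilon$, provided $d<\rho_{\max}$. Parts ii) and iii) above already cover this case. For part i), consider a proper code, as is the convention there. A prototype $y^n$ serves no block of $\{k,k+1,\ldots\}^n$ once $k\ge\max_iy_i+\epsilon$. Hence the Kraft sum $\kappa_k'$ of the prototypes serving such blocks tends to zero. For the source $\mu$ of Section~\ref{sec:converse}, Jensen's inequality applied to $\phi(X^n)$ gives
\[
\E L(X^n)\ge H(\phi(X^n))+\log(1/\kappa_k')\ge n\Rn+\log(1/\kappa_k'),
\]
and the redundancy is again unbounded.

\appendices
\section{Proof of Lemma~\ref{lem:proper}}
\begin{IEEEproof}
We mark prototypes with a rare first letter, and leave marked blocks unchanged. Let $r=\lfloor\sqrt n\rfloor$ and $S_n(b)\equiv\{b\}\cup\{x:\rho(x,b)>rd\}$. For fixed $b$ we have $f(S_n(b))\to f(b)$, and $\inf_bf(b)=0$. So we can choose $b=b_n$ such that $S=S_n(b_n)$ satisfies $f(S)\to0$.

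If $x_1\in S$, set $\psi_n(x^n)=x^n$. Otherwise, start from $y^n=\phi_n(x^n)$, replace $y_i$ by $x_i$ at the $r$ positions where $\rho(x_i,y_i)$ is largest (breaking ties by index), and then change the first letter to $b$. The first operation leaves a total distortion of at most $(1-r/n)nd=(n-r)d$, and the second adds at most $rd$. Thus $\psi_n$ is a $d$-quantizer. Every output begins with a letter of $S$, so $\psi_n$ is proper.

Let $Y=\phi_n(X^n)$ and $Z=\psi_n(X^n)$. Given $X_1=x\in S$, the entropy of $Z$ is at most $nH(\mu)$. Given $Y$, $T$ and $X_1=x\notin S$, the block $Z$ is determined by $r$ positions and $r$ letters occurring in $T$, so it takes at most $n^{2r}$ values. Consequently,
\begin{align*}
H(Z\mid T)&\le H(Y\mid T)+H(X_1)+H(Z\mid Y,T,X_1)\\
&\le H(Y\mid T)+H(\mu)+f(S)\,nH(\mu)+2r\log n.
\end{align*}
The lemma follows with $\delta_n=f(S)+(1+2r\log n)/n$.
\end{IEEEproof}

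\begin{thebibliography}{99}
\bibitem{davisson} L.~D. Davisson, ``Universal noiseless coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~6, pp.~783--795, 1973.
\bibitem{kieffer} J.~C. Kieffer, ``A unified approach to weak universal source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~6, pp.~674--682, 1978.
\bibitem{gyorfi} L.~Gy\"orfi, I.~P\'ali, and E.~C. van der Meulen, ``There is no universal source code for an infinite source alphabet,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~1, pp.~267--271, 1994.
\bibitem{bgg} S.~Boucheron, A.~Garivier, and E.~Gassiat, ``Coding on countably infinite alphabets,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~1, pp.~358--373, 2009.
\bibitem{sp} J.~F. Silva and P.~Piantanida, ``On universal D-semifaithful coding for memoryless sources with infinite alphabets,'' arXiv:2107.05082, 2021. Statement numbers refer to this preprint.
\bibitem{os} D.~S. Ornstein and P.~C. Shields, ``Universal almost sure data compression,'' \emph{Ann. Probab.}, vol.~18, no.~2, pp.~441--452, 1990.
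\bibitem{bbg} D.~Bontemps, S.~Boucheron, and E.~Gassiat, ``About adaptive coding on countable alphabets,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~2, pp.~808--821, 2014.
\bibitem{ct} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{ys} B.~Yu and T.~P. Speed, ``A rate of convergence result for a universal D-semifaithful code,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, pp.~813--820, 1993.
\bibitem{mw1} A.~Mahmood and A.~B. Wagner, ``Lossy compression with universal distortion,'' arXiv:2110.07022, 2021.
\bibitem{mw2} A.~Mahmood and A.~B. Wagner, ``Minimax rate-distortion,'' arXiv:2202.04481, 2022.
\bibitem{yb} X.~Yang and A.~R. Barron, ``Large alphabet compression and predictive distributions through Poissonization and tilting,'' arXiv:1401.3760, 2014.
\bibitem{ajos} J.~Acharya, A.~Jafarpour, A.~Orlitsky, and A.~T. Suresh, ``Universal compression of envelope classes: Tight characterization via Poisson sampling,'' arXiv:1405.7460, 2014.
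\end{thebibliography}
\end{document}
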